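\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\E}{\mathrm E}
\newcommand{\Est}{\mathrm E_{\mathrm{st}}}
\newcommand{\IE}{\mathrm{IE}}

\title{Double mirror symmetry for symmetric determinantal varieties}
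\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hori's duality for orthogonal gauge groups predicts a double mirror relation between linear sections of two varieties of symmetric $n\times n$ matrices: those of rank at most $k$ and those of rank at most $n+1-k$. The two sections themselves can have different stringy Hodge numbers. Depending on the parities of the ranks, one has to pass to a double cover or twist by a Clifford algebra. With these corrections, we prove the Hodge-theoretic form of the duality in all ranks and for sections of any codimension. The two stringy E-functions agree up to explicit Tate terms, and they are equal in the Calabi--Yau case. The result holds for symmetric degeneracy loci over any smooth projective base. We deduce it from a local theorem: the Fourier transform over a finite field exchanges the $p$-adic volume functions of the two determinantal varieties.
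\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from double mirror symmetry}

Two families of Calabi--Yau varieties are called double mirrors if they have a common mirror family. Their Hodge numbers should then be equal. For singular varieties, the numbers to compare are Batyrev's stringy Hodge numbers \cite{Ba}.

Many non-birational double mirrors arise as the two phases of a gauged linear sigma model with nonabelian gauge group. Hori \cite{Ho} described such phases by means of dualities between gauge theories. For symplectic groups, the phases are linear sections of projectively dual Pfaffian varieties. Borisov and Libgober \cite{BL} proved that, for skew matrices of odd size, the Calabi--Yau sections have equal stringy Hodge numbers in all ranks. Han \cite{Han} studied skew matrices of even size.

For orthogonal groups with $n$ fields in the vector representation, Hori's dualities are
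\[
{\rm O}_+(k)\leftrightarrow{\rm SO}(l),\qquad {\rm SO}(k)\leftrightarrow{\rm O}_+(l),\qquad {\rm O}_-(k)\leftrightarrow{\rm O}_-(l),\qquad k+l=n+1 .
\]
They relate symmetric matrices of rank at most $k$ to symmetric matrices of rank at most $l$. The subject of this paper is the equality of Hodge numbers that they predict.

\subsection{Motivation from the geometry of symmetric determinantal varieties}

The variety of symmetric matrices of rank at most $k$ is projectively dual to the variety of rank at most $n-k$. So Hori's pairs are not projectively dual. There is a second difference from the Pfaffian case: the rank loci do not give equal Hodge numbers.

\begin{example}\label{e.Reye}
Let $L$ be a general $5$-dimensional space of quadratic forms on $\C^5$. The forms of rank at most $4$ make up a quintic $H\subset\PP(L)$. The tensors of rank at most $2$ in $\PP(L^\perp)$ make up the Reye congruence $R$. Both are Calabi--Yau threefolds, studied by Hosono and Takagi \cite{HT1,HT2}. The stringy Hodge numbers $(h^{1,1},h^{2,1})$ are $(2,52)$ for $H$ and $(1,26)$ for $R$. Both varieties have a natural double cover, and the numbers for these covers are $(1,26)$ and $(2,52)$ respectively. Equality is restored by covering exactly one side.
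\end{example}

Rank one calls for a further correction. By Kuznetsov \cite{Ku}, an intersection of quadrics is homologically dual to the linear system of these quadrics endowed with its sheaf of even Clifford algebras. Rennemo \cite{Re} proved a homological duality in rank two. In higher rank, the double covers are studied in \cite{HT3}, and twisted noncommutative resolutions are constructed in \cite{SV}. As far as we know, the Hodge numbers of the two sides have been compared only when one of the ranks is at most two.

\begin{problem}\label{pb}
Prove the equality of stringy Hodge numbers predicted by Hori's orthogonal dualities for all ranks $k$ and $l$.
\end{problem}

\subsection{Double mirror symmetry for symmetric degeneracy loci}\label{s.main}

Fix $k,l\ge1$ and put $n=k+l-1$. Let $Z$ be a smooth complex projective variety. Let $s$ be a section of $\Sym^2V\otimes N$, where $V$ is a vector bundle of rank $n$ and $N$ is a line bundle. Locally, $s$ is a map from $Z$ to the space $\Sym_n$ of symmetric matrices. We call $s$ \emph{transversal} if these maps are transversal to every rank stratum. Write $Z_k$ for the locus where $s$ has rank at most $k$, and $Z^{(r)}$ for the locus of rank exactly $r$.

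Assume that $s$ is transversal. At each generic point of $Z_k$, diagonalize the nondegenerate part of $s$ as $\langle a_1,\dots,a_k\rangle$. Its discriminant is $d=a_1\cdots a_k$, and its \emph{Clifford class} is the Brauer class $\sum_{i<j}(a_i,a_j)$. Rescaling $s$ by $t$ multiplies $d$ by $t^k$ and adds $(k-1)(t,d)$ to the Clifford class. Hence the following three objects are well defined.
\begin{itemize}
\item[$\mathrm{(P)}_{k,l}$] For $l$ even: the variety $Z_k$.
\item[$\mathrm{(C)}_{k,l}$] For $k$ even: the normal double cover of $Z_k$ given by $\sqrt d$. It is twisted by the Clifford class if $l$ is odd.
\item[$\mathrm{(T)}_{k,l}$] For $k$ and $l$ odd: the variety $Z_k$, twisted by the Clifford class. If $l=1$, so that $Z_k=Z$, it also carries the boundary $\frac12Z_{n-1}$.
\end{itemize}
Each of them has a stringy E-function $\Est$, defined in Section \ref{s.twisted}. Without a twist, this is Batyrev's function.

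Now let $S$ be a smooth projective variety. Let $V$ and $L$ be vector bundles on $S$ of ranks $n$ and $c$, such that $L^*\otimes\Sym^2V^*$ is globally generated. Take a general map $\varphi:L\to\Sym^2V^*$ and set
\[
Z=\{[M]\in\PP(\Sym^2V)\mid \langle M,\varphi(L)\rangle=0\},\qquad Z'=\PP(L).
\]
The variety $Z$ carries the tautological tensor $M$, and $Z'$ carries $\varphi$. Both are transversal. We define a \emph{dual pair} $(X,Y)$ in two cases.
\begin{itemize}
\item[] \textbf{Type I} ($l$ even): $X$ is $\mathrm{(P)}_{k,l}$ on $Z$, and $Y$ is $\mathrm{(C)}_{l,k}$ on $Z'$.
\item[] \textbf{Type II} ($k,l$ odd): $X$ is $\mathrm{(T)}_{k,l}$ on $Z$, and $Y$ is $\mathrm{(T)}_{l,k}$ on $Z'$.
\end{itemize}
Every unordered pair of ranks occurs. If both ranks are even, their two orderings correspond to the two choices of the side to be covered.

Put $\LL=\E(\mathbb A^1)$. For $a,b\ge0$ let
\[
G(a,b;q)=\prod_{\nu=1}^{a}\frac{q^{2b+2\nu}-1}{q^{2\nu}-1}\in\mathbb Z[q],
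\]
and let $G(a,b;q)=0$ if $a<0$ or $b<0$. Our main result is the following.

\begin{theorem}\label{t.main}
Let $(X,Y)$ be a dual pair, and put $\lambda=nk/2-c$.
\begin{itemize}
\item[(1)] In type I, $\Est(X)$ and $\Est(Y)$ are polynomials. In type II, they are polynomials after adjoining $\LL^{1/2}$.
\item[(2)] We have
\[
\Est(X)=\LL^{\lambda}\,\Est(Y)+\E(S)\,P_{k,l}\,\frac{\LL^\lambda-1}{\LL-1},
\]
where
\[
P_{k,l}=\begin{cases}
G\big(\lfloor\frac k2\rfloor,\frac l2;\LL\big)+\LL^{l/2}\,G\big(\lfloor\frac{k-1}2\rfloor,\frac l2;\LL\big)&\text{in type I},\\[3pt]
(1+\LL^{n/2})\,G\big(\frac{k-1}2,\frac{l-1}2;\LL\big)&\text{in type II}.
\end{cases}
\]
\end{itemize}
\end{theorem}

If $S$ is a point and $L\subset\Sym^2V^*$ is a subspace, then $X$ and $Y$ are orthogonal linear sections. They are Calabi--Yau when $c=nk/2$, which is possible only in type I. This solves Problem \ref{pb}.

\begin{corollary}\label{c.CY}
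Let $l$ be even, and let $L\subset\Sym^2(\C^n)^*$ be a general subspace of dimension $nk/2$. Then $X$ and $Y$ have dimension $kl/2-1$, Gorenstein canonical singularities and trivial canonical bundles. Their stringy Hodge numbers, twisted on $Y$ when $k$ is odd, exist and are equal.
\end{corollary}

The cases $(k,l)=(2,4)$ and $(4,2)$ give Example \ref{e.Reye}. The case $k=l=4$ gives pairs of singular Calabi--Yau sevenfolds, with no twist on either side.

\subsection{Fourier duality and intersection cohomology}

We compute stringy E-functions by $p$-adic integration, following Ito \cite{It}. As in the work of Groechenig, Wyss and Ziegler \cite{GWZ}, the twist enters through a Hasse invariant. Each of the three objects above gives a function on $\Sym_n(\Fq)$, whose value at a matrix is the volume of its residue disc. The local form of the duality is Theorem \ref{t.local}: the Fourier transform of the function for rank $k$ is the function for rank $l$, up to the factor $q^{nk/2}$.

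The covers and twists are recorded by a function on the four square classes of the local field. The duality acts on this function by a second Fourier transform, taken with respect to the Hilbert symbol. In particular, the constant function $1$ goes to twice the indicator function of the squares. This explains why exactly one side is covered in Example \ref{e.Reye}.

The proof is an induction that removes one row of the matrix, either by fixing it or by integrating it out. These two operations imitate the standard test of a gauge theory duality, in which a mass term on one side corresponds to symmetry breaking on the other (see \cite{Ho}). Fourier transforms on symmetric matrices have been computed for equivariant $\mathcal D$-modules by Raicu \cite{Ra}, and for orbits over finite fields by Schmidt \cite{Sc}. Our argument does not use these computations.

The induction also evaluates the local volumes. Comparing them with known intersection cohomology stalks gives our second result. Write $\IE$ for the E-polynomial of intersection cohomology.

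\begin{theorem}\label{t.IH}
Let $s$ be transversal on a smooth projective variety $Z$, and let $l$ be even. Then
\[
\Est(Z_k)=\IE(Z_k)+\LL^{l/2}\,\IE(Z_{k-1}).
\]
In particular, the stringy Hodge numbers of $Z_k$, and those in Corollary \ref{c.CY}, are nonnegative.
\end{theorem}

Batyrev conjectured that stringy Hodge numbers are always nonnegative, and Satriano and Usatine \cite{SU} showed that this fails in general. We consider only Hodge numbers in this paper, and make no claim about derived categories or mirror families.

Section 2 describes the singularities of degeneracy loci and expresses twisted stringy E-functions through $p$-adic integrals. Section 3 contains the local duality and the computation of the volumes. Theorems \ref{t.main} and \ref{t.IH} are deduced in Section 4.

Notation: varieties are equidimensional, but may be disconnected or empty. Projective bundles parametrize lines. We write $\E(W)\in\mathbb Z[x_1,x_2]$ for the Hodge--Deligne polynomial of $W$, so that $\LL=x_1x_2$. If $\rho$ defines an \'etale double cover $W_\rho\to W$, we put $\E(W,\rho)=\E(W_\rho)-\E(W)$.

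\section{Symmetric degeneracy loci and stringy E-functions}

\subsection{Canonical forms}\label{s.forms}

Let $\cD_{k,l}\subset\Sym_n$ be the variety of matrices of rank at most $k$, where $n=k+l-1$. It is normal, of dimension
\[
\delta(k,l)=\tfrac12k(k+1)+k(l-1).
\]
Put $\Delta=0$ if $l\ge2$, and $\Delta=\frac12\{\det=0\}$ if $l=1$. The open set where the leading $k\times k$ block $A$ is invertible has coordinates $(A,B)$, given by $M=C^tAC$ with $C=(1_k\ \,B)$. On this chart define
\begin{equation}\label{eq.omega}
\omega_{k,l}=(\det A)^{l-2}\,(dA\wedge dB)^{\otimes2}.
\end{equation}

\begin{lemma}\label{l.omega}
The form $\omega_{k,l}$ extends to a generator of $2(K+\Delta)$ on $\cD_{k,l}$, and $M\mapsto h^tMh$ multiplies it by $(\det h)^{2k}$. The pair $(\cD_{k,l},\Delta)$ is klt. The variety $\cD_{k,l}$ has canonical singularities, and it is Gorenstein if $l$ is even.
\end{lemma}

\begin{proof}
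The block matrix $h=\left(\begin{smallmatrix}h_1&h_2\\0&h_3\end{smallmatrix}\right)$ acts on the chart by
$(A,B)\mapsto(h_1^tAh_1,\,h_1^{-1}(h_2+Bh_3))$.
It multiplies $\omega_{k,l}$ by
\[
(\det h_1)^{2(l-2)+2(k+1)-2(l-1)}(\det h_3)^{2k}=(\det h)^{2k}.
\]
These matrices act transitively on the chart. The stabilizer of $1_k\oplus0$ in ${\rm GL}_n$ is generated by ${\rm O}_k\times{\rm GL}_{l-1}$ and a unipotent group. So it acts on the fibre of $K^{\otimes2}$ through $\det^{2k}$. Hence $\omega_{k,l}$ extends to a nowhere vanishing semi-invariant form on the orbit of matrices of rank $k$.

For $l\ge2$, the complement of this orbit has codimension $l$, so $\omega_{k,l}$ is a generator. Consider the resolution
\begin{equation}\label{eq.res}
\{(U,M)\mid U\in{\rm Gr}(k,n),\ M\in\Sym^2U\}\longrightarrow\cD_{k,l}.
\end{equation}
It is covered by translates of the chart $(A,B)$ with $A$ arbitrary. The form \eqref{eq.omega} is regular there, so the singularities are canonical. If $l$ is even, its square root generates $K$.

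For $l=1$, we must show that $|\det M|^{-1}$ is locally integrable on $\Sym_n(\C)$. Write $\det M=(x-\eta)\det M'$, where $x$ is the first diagonal entry, $M'$ is the complementary block, and $\eta$ does not involve $x$. The integral of $|x-\eta|^{-1}$ over a disc is bounded independently of $\eta$. The claim follows by induction on $n$.
\end{proof}

For $k$ even, the double cover given by $\sqrt{\det A}$ is \'etale over the matrices of rank $k$. If $l=1$, it is branched along $2\Delta$. So it is crepant over $(\cD_{k,l},\Delta)$, and $\omega_{k,l}$ has a square root on it. The cover is therefore Gorenstein and canonical.

Now let $s$ be transversal on $Z$, and let $z\in Z^{(r)}$ with $r\le k$. In a suitable local frame near $z$ we have
\begin{equation}\label{eq.normalform}
s=A_0\oplus M',
\end{equation}
with $A_0$ invertible of size $r$ and $M'(z)=0$. Transversality says that $M'$ is a smooth map to $\Sym_{n-r}$ near $z$. The locus $Z_k$ is the preimage of $\cD_{k-r,l}$ under this map. So the above statements on singularities hold for $Z_k$ and for its double cover.

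\subsection{Twisted stringy E-functions}\label{s.twisted}

Gerbe corrections to stringy E-functions are studied in general by Groechenig and Sundbo \cite{GS}. We need only classes of order two, for which we use the following explicit definition.

Let $(X,\Delta)$ be a projective klt pair such that $2(K_X+\Delta)$ is Cartier. Let $\alpha=\sum_\nu(f_\nu,g_\nu)$ be a sum of quaternion symbols at the generic points of $X$. Choose a log resolution $\widetilde X\to X$ and a simple normal crossing divisor $\bigcup_{i\in I}D_i$. We require it to contain the exceptional divisors, the transform of $\Delta$, and the zeros and poles of all $f_\nu$ and $g_\nu$. Let $a_i\in\frac12\mathbb Z_{>0}$ be the log discrepancy of $D_i$.

For $J\subset I$, let $D_J^\circ$ be the set of points that lie on $D_i$ exactly for $i\in J$. Let $D_J^\times\to D_J^\circ$ be the product of the punctured normal bundles of the $D_i$ with $i\in J$. Near $D_J^\circ$, each $f\in\{f_\nu,g_\nu\}$ is a unit times $\prod_{i\in J}t_i^{e_i}$, where $t_i$ is a local equation of $D_i$. Its initial form $\ini(f)$ is an invertible function on $D_J^\times$. For $m\in\mathbb Z_{\ge0}^I$ with support $J=J(m)$, put
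\[
\ord_mf=\sum_{i\in J}e_im_i,\qquad
\rho_m=\prod_\nu\ini(f_\nu)^{\ord_mg_\nu}\,\ini(g_\nu)^{\ord_mf_\nu}.
\]
The square root of $\rho_m$ defines a double cover of $D_J^\times$. We set
\begin{equation}\label{eq.Est}
\Est(X,\Delta,\alpha)=\sum_m\E\big(D_{J(m)}^\times,\rho_m\big)\,\LL^{-\sum a_im_i}.
\end{equation}
The cover depends only on the support of $m$ and on $m$ modulo $2$. So \eqref{eq.Est} is a finite combination of geometric series, which we sum as rational functions. For $\alpha=0$ it is Batyrev's formula
\[
\sum_J\E(D_J^\circ)\prod_{i\in J}\frac{\LL-1}{\LL^{a_i}-1}.
\]

\subsection{Passage to \texorpdfstring{$p$}{p}-adic integrals}\label{s.padic}

Spread out all the data over a finitely generated ring $R\subset\C$ that is smooth over $\mathbb Z$ and contains $\frac12$ and $\sqrt{-1}$. We enlarge $R$ as needed, so that smoothness, normal crossings and the chosen local generators of line bundles persist over $R$.

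Every homomorphism $R\to\Fq$ lifts to the ring $\cO$ of Witt vectors of $\Fq$. Fix such a lift. Let $F$ be the fraction field of $\cO$, with uniformizer $\pi$ and valuation $\val$. We have $q\equiv1\pmod4$. Let $\chi$ be the quadratic character of $\Fq^\times$ and of $\cO^\times$. For units $u,u'$, the Hilbert symbol is
\begin{equation}\label{eq.Hilbert}
(u\pi^e,u'\pi^{e'})=\chi(u)^{e'}\chi(u')^{e}.
\end{equation}

Let $\sigma$ be \emph{either} square root of $q$, and put $\|x\|=\sigma^{-\val x}$. Then $\|x\|^2=|x|$. A bicanonical form $\phi\,(dz)^{\otimes2}$ defines the signed measure $\|\phi\|\,dz$, where $\cO$ has volume one. This measure does not depend on the coordinates $z$. The local generators of $2(K_X+\Delta)$ thus define a measure $\mu_X$ on the smooth $F$-points of $X$ outside $\Delta$. Put
\[
\#_\sigma(X,\Delta,\alpha)=q^{\dim X}\int_{X(F)}\prod_\nu\big(f_\nu(x),g_\nu(x)\big)\,d\mu_X .
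\]

\begin{lemma}\label{l.count}
We have
\[
\#_\sigma(X,\Delta,\alpha)=\sum_m\Big(\sum_{\xi\in D^\times_{J(m)}(\Fq)}\chi(\rho_m(\xi))\Big)\,\sigma^{-2\sum a_im_i}.
\]
\end{lemma}

\begin{proof}
We integrate over $\widetilde X(\cO)$. A point $z$ with $\val t_i(z)=m_i$ determines a point $\xi\in D^\times_{J(m)}(\Fq)$, given by the reductions of $z$ and of the numbers $\pi^{-m_i}t_i(z)$. The set of $z$ with given $m$ and $\xi$ has Haar volume $q^{-\dim X-\sum m_i}$. On this set, the density of $\mu_X$ is $\sigma^{-\sum(2a_i-2)m_i}$. By \eqref{eq.Hilbert}, the integrand there is $\chi(\rho_m(\xi))$.
\end{proof}

The inner sum is the number of $\Fq$-points of the double cover minus that of its base. So $\#_\sigma$ is obtained from \eqref{eq.Est} by replacing E-polynomials by point counts and $\LL^{1/2}$ by $\sigma$.

To go back, we use a theorem of Katz \cite{Ka}: if two separated $R$-schemes of finite type have the same number of $\Fq$-points for every $R\to\Fq$, then their complex fibres have the same E-polynomial.

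\begin{lemma}\label{l.transfer}
Let $W_\nu$ be finitely many separated $R$-schemes of finite type, and let $Q_\nu\in\mathbb Q(t)$ have no poles in $|t|>1$. Suppose that $\sum_\nu Q_\nu(\sigma)\,\#W_\nu(\Fq)=0$ for every $R\to\Fq$ and both square roots $\sigma$ of $q$. Then $\sum_\nu Q_\nu(\LL^{1/2})\,\E(W_{\nu,\C})=0$.
\end{lemma}

\begin{proof}
After clearing denominators, we may assume $Q_\nu\in\mathbb Z[t]$. Since both signs of $\sigma$ are allowed, the even and the odd parts of the $Q_\nu$ satisfy the hypothesis separately. Divide the odd parts by $t$. Each of the two resulting relations equates the point counts of two disjoint unions of schemes $W_\nu\times\mathbb A^e$, so Katz's theorem applies.
\end{proof}

The number $\#_\sigma$ depends neither on the resolution nor, for $R$ large, on the expression of the Brauer class $\alpha$ by symbols. By the two lemmas, the same is true of \eqref{eq.Est}.

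\section{Fourier duality for \texorpdfstring{$p$}{p}-adic volumes}

\subsection{Gauss integrals}

We keep the notation of Section \ref{s.padic}. Choose an additive character $\psi$ of $F$ that is trivial on $\cO$ and nontrivial on $\pi^{-1}\cO$. Put $\bar\psi(x)=\psi(x/\pi)$ for $x\in\Fq$. The Gauss sum $\sum_x\bar\psi(x^2)$ is a square root of $q$, and it changes sign when $\psi$ is rescaled by a nonsquare unit. So we may assume that it equals $\sigma$.

Let $\Sigma=F^\times/F^{\times2}$, a group of order four. Define $\gamma:\Sigma\to\{\pm1\}$ by $\gamma(u\pi^e)=\chi(u)^e$. Then
\begin{equation}\label{eq.gamma}
\gamma(ab)=\gamma(a)\gamma(b)\,(a,b).
\end{equation}
The usual evaluation of Gauss sums gives, for $a\in F^\times$,
\begin{equation}\label{eq.Gauss}
\int_{\pi^{-e}\cO}\psi(az^2)\,dz=
\begin{cases}\gamma(a)\|a\|^{-1}&\text{if }\val a\le2e,\\ q^e&\text{otherwise.}\end{cases}
\end{equation}
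In both cases the absolute value is at most $|a|^{-1/2}$.

Let $M$ be a symmetric matrix over $F$ with nondegenerate part $\langle a_1,\dots,a_m\rangle$. Put
\[
d(M)=\prod_ia_i\in\Sigma,\qquad h(M)=\prod_{i<j}(a_i,a_j),\qquad\gamma(M)=\prod_i\gamma(a_i).
\]
By \eqref{eq.gamma}, we have $\gamma(M)=h(M)\gamma(d(M))$. In particular, $\gamma(M)$ does not depend on the diagonalization. For $u\in\cO^\times$, the same identity gives
\begin{equation}\label{eq.signs}
\gamma(\pi M)=h(M)\,\gamma(\pi d(M)),\qquad
\gamma(u\pi M)=\chi(u)^m\,(u,d(M))\,\gamma(\pi M).
\end{equation}
Finally, let $A\in\Sym_m(\cO)$ have nonzero determinant, and let $t\in u\pi^{-1}+\cO$. Diagonalizing $A$ over $\cO$ and using \eqref{eq.Gauss}, we get
\begin{equation}\label{eq.GaussA}
\int_{\cO^m}\psi(t\,z^tA^{-1}z)\,dz=\sigma^{-m}\,\gamma(u\pi A)\,\|\det A\|.
\end{equation}

\subsection{Volume functions}

For a function $g:\Sigma\to\C$ and a unit $u$, define
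\[
g^\vee(e)=\frac12\sum_{d\in\Sigma}(d,e)\,g(d),\qquad(\tau_ug)(d)=g(ud),\qquad(\kappa_ug)(d)=(u,d)\,g(d).
\]
Then $g^{\vee\vee}=g$ and $(\kappa_ug)^\vee=\tau_ug^\vee$.

For $k,l\ge1$, let $\mu_{k,l}=\|\det A\|^{l-2}dA\,dB$ be the measure defined by $\omega_{k,l}$ on the matrices of rank $k$ in $\Sym_n(F)$. It is invariant under ${\rm GL}_n(\cO)$ by Lemma \ref{l.omega}. It has finite total variation on $\Sym_n(\cO)$. For $l\ge2$ this follows from the resolution \eqref{eq.res}. For $l=1$ it follows as at the end of the proof of that lemma, because $\int_\cO|x-\eta|^{-1/2}dx$ is bounded in $\eta$. Put
\[
w^g(M)=\gamma(\pi M)^l\,g(d(M)),\qquad\mu^g_{k,l}=w^g\,\mu_{k,l}.
\]
The \emph{volume function} on $\Sym_n(\Fq)$ is
\[
f^g_{k,l}(\bar M)=q^{\delta(k,l)}\,\mu^g_{k,l}\{M\in\Sym_n(\cO)\mid M\equiv\bar M\bmod\pi\}.
\]
It is invariant under ${\rm GL}_n(\Fq)$. Since $-1$ is a square, it is an even function. We extend the definition to the two boundary cases by
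\begin{equation}\label{eq.boundary}
f^g_{0,l}=g(1)\,\mathbf 1_0\ \text{ on }\Sym_{l-1}(\Fq),\qquad f^g_{k,0}=g^\vee(1)\ \text{ on }\Sym_{k-1}(\Fq).
\end{equation}
Here $\mathbf 1_0$ is the indicator function of the zero matrix, and the second function is constant.

\subsection{Removing one row}

Fixing a row with invertible diagonal entry lowers $k$ by one.

\begin{lemma}\label{l.fix}
For $k,l\ge1$, $u\in\Fq^\times$ and $\bar M'\in\Sym_{n-1}(\Fq)$, we have
\[
f^g_{k,l}(\langle u\rangle\oplus\bar M')=\chi(u)^l\,f^{\tau_ug}_{k-1,l}(\bar M').
\]
\end{lemma}

\begin{proof}
A lift of $\langle u\rangle\oplus\bar M'$ can be written uniquely as
\[
M=\begin{pmatrix}x&y^t\\y&M'+x^{-1}yy^t\end{pmatrix},\qquad x\equiv u,\quad y\equiv0,\quad M'\equiv\bar M'\pmod\pi.
\]
It is equivalent to $\langle x\rangle\oplus M'$. So $M$ has rank $k$ exactly when $M'$ has rank $k-1$, and then $w^g(M)=\chi(u)^l\,w^{\tau_ug}(M')$.

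Let $(A,B)$ and $(A',B')$ be the chart coordinates of $M$ and $M'$. Split $y=(y_1,y_2)$ with $y_1$ of length $k-1$. Then $A'$ is the Schur complement of $x$ in $A$, so $\det A=x\det A'$ and $dA=dx\,dy_1\,dA'$. The last $k-1$ rows of $B$ form $B'$, and its first row is $x^{-1}(y_2^t-y_1^tB')$. As $x$ is a unit, it follows that $\mu_{k,l}=dx\,dy\,\mu_{k-1,l}$, where $\mu_{0,l}$ means the unit mass at $0$. The pairs $(x,y)$ fill a set of volume $q^{-n}$, and $\delta(k,l)-\delta(k-1,l)=n$.
\end{proof}

Integrating out a row against a character lowers $l$ by one.

\begin{lemma}\label{l.sum}
For $k,l\ge1$, $u\in\Fq^\times$ and $\bar M'\in\Sym_{n-1}(\Fq)$, we have
\[
\sum_{x\in\Fq,\ y\in\Fq^{n-1}}\bar\psi(ux)\,f^g_{k,l}\begin{pmatrix}x&y^t\\y&\bar M'\end{pmatrix}
=\sigma^k\chi(u)^k\,f^{\kappa_ug}_{k,l-1}(\bar M').
\]
\end{lemma}

\begin{proof}
Lift $u$ to $\cO^\times$, and write $M=\left(\begin{smallmatrix}x&y^t\\y&M'\end{smallmatrix}\right)\in\Sym_n(\cO)$. Let $\nu$ be the pushforward of $\psi(ux/\pi)\,\mu^g_{k,l}$ under $M\mapsto M'$. Since $\delta(k,l)-\delta(k,l-1)=k$, it suffices to prove
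\begin{equation}\label{eq.push}
\nu=\sigma^{-k}\chi(u)^k\,\mu^{\kappa_ug}_{k,l-1}\qquad\text{on }\Sym_{n-1}(\cO).
\end{equation}
In accordance with \eqref{eq.boundary}, $\mu^g_{k,0}$ means $g^\vee(1)$ times the Haar measure.

\medskip\noindent
\textbf{Case 1: $l\ge2$.} Almost every $M'$ has rank $k$. Use a chart in which $A$ is a principal block of $M'$. Then $M=C^tAC$ with $C=(z\ \,C')$ and $z\in F^k$. Thus
\[
M'=C'^tAC',\qquad y=C'^tAz,\qquad x=z^tAz,
\]
and $\mu_{k,l}$ is the product of $\mu_{k,l-1}$ with the measure $\|\det A\|\,dz$ on the fibres.

This fibre measure is unchanged by a change of basis of $F^k$. For a fixed integral $M'$, we may therefore assume that $C'(\cO^{n-1})=\cO^k$. Then $A$ is integral, and $y$ is integral if and only if $\zeta=Az$ lies in $\cO^k$. Also
\[
\mathbf 1_\cO(x)\,\psi(ux/\pi)=\int_{u\pi^{-1}+\cO}\psi(tx)\,dt .
\]
By \eqref{eq.GaussA}, the integral of $\psi(ux/\pi)$ over the integral points of the fibre is
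\[
\|\det A\|^{-1}\int_{u\pi^{-1}+\cO}\int_{\cO^k}\psi(t\,\zeta^tA^{-1}\zeta)\,d\zeta\,dt=\sigma^{-k}\gamma(u\pi A).
\]
Both $M$ and $M'$ have nondegenerate part $A$. By \eqref{eq.signs}, the density of $\nu$ with respect to $\mu_{k,l-1}$ is therefore
\[
\sigma^{-k}\chi(u)^k\,\gamma(\pi M')^{l+1}\,(\kappa_ug)(d(M')).
\]
This proves \eqref{eq.push}, since $\gamma^2=1$.

\medskip\noindent
\textbf{Case 2: $l=1$.} Now $n=k$, and almost every $M'$ is invertible of size $k-1$. By linearity we may take $g=(\xi,\cdot\,)$ with $\xi\in F^\times$. Then $(\kappa_ug)^\vee(1)$ equals $2$ if $\xi\in uF^{\times2}$, and $0$ otherwise.

The weight $w=w^g$ is multiplicative on orthogonal sums. Put $\eta=y^tM'^{-1}y$. The matrix $M$ is equivalent to $\langle x-\eta\rangle\oplus M'$, so
\[
\mu^g_{k,1}=\frac{w(\langle x-\eta\rangle)}{\|x-\eta\|}\cdot\frac{w(M')}{\|\det M'\|}\,dx\,dy\,dM'.
\]
By \eqref{eq.gamma}, we have $w(\langle a\rangle)=\gamma(\xi\pi)\gamma(\xi\pi a)$. Hence \eqref{eq.Gauss} gives
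\[
\frac{w(\langle x-\eta\rangle)}{\|x-\eta\|}=\gamma(\xi\pi)\|\xi\pi\|\lim_{e\to\infty}\int_{\pi^{-e}\cO}\psi\big(\xi\pi(x-\eta)z^2\big)\,dz .
\]
The integrals on the right are bounded by a constant multiple of $|x-\eta|^{-1/2}$. So dominated convergence yields
\[
\int_\cO\psi(ux/\pi)\frac{w(\langle x-\eta\rangle)}{\|x-\eta\|}\,dx=\gamma(\xi\pi)\|\xi\pi\|\int_\Omega\psi(-\xi\pi z^2\eta)\,dz,
\]
where $\Omega=\{z\in F\mid-\xi\pi z^2\in u\pi^{-1}+\cO\}$.

If $\xi\notin uF^{\times2}$, then $\Omega$ is empty and $\nu=0$, as required. Otherwise we may take $\xi=u$. Then $\Omega=\pm\sqrt{-1}\,\pi^{-1}+\cO$ has volume $2$, and $\gamma(\xi\pi)\|\xi\pi\|=\chi(u)\sigma^{-1}$. For $z\in\Omega$, formulas \eqref{eq.GaussA} and \eqref{eq.signs} give
\[
\int_{\cO^{k-1}}\psi(-u\pi z^2\eta)\,dy=\sigma^{1-k}\chi(u)^{k-1}\,w(M')\,\|\det M'\|.
\]
Since $w(M')^2=1$, we obtain $\nu=2\sigma^{-k}\chi(u)^k\,dM'$. This is \eqref{eq.push}.
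\end{proof}

\subsection{The local duality}

For a function $f$ on $\Sym_n(\Fq)$, put $\mathcal Ff(N)=\sum_Mf(M)\,\bar\psi(\operatorname{tr}MN)$.

\begin{theorem}\label{t.local}
Let $k,l\ge0$ with $n=k+l-1\ge0$. For every $g:\Sigma\to\C$, we have
\[
\mathcal Ff^g_{k,l}=\sigma^{nk}\,f^{g^\vee}_{l,k}.
\]
\end{theorem}

\begin{proof}
For $k=0$ or $l=0$, this follows at once from \eqref{eq.boundary}. Let $k,l\ge1$, and argue by induction on $n$. Every nonzero $N$ is equivalent to some $\langle u\rangle\oplus N'$ with $u\ne0$. We apply Lemma \ref{l.sum}, the induction hypothesis and Lemma \ref{l.fix} in turn:
\[
\mathcal Ff^g_{k,l}(\langle u\rangle\oplus N')
=\sigma^k\chi(u)^k\,\mathcal Ff^{\kappa_ug}_{k,l-1}(N')
=\sigma^{nk}\chi(u)^k\,f^{\tau_ug^\vee}_{l-1,k}(N')
=\sigma^{nk}f^{g^\vee}_{l,k}(\langle u\rangle\oplus N').
\]
So the identity holds away from the origin. The same argument applies to $(l,k,g^\vee)$. Writing $f=f^g_{k,l}$ and $f'=f^{g^\vee}_{l,k}$, we obtain constants $\epsilon,\epsilon'$ with
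\[
\mathcal Ff=\sigma^{nk}(f'+\epsilon\mathbf 1_0),\qquad\mathcal Ff'=\sigma^{nl}(f+\epsilon'\mathbf 1_0).
\]
Since $f$ is even, $\mathcal F^2f=q^{n(n+1)/2}f=\sigma^{nk+nl}f$. Applying $\mathcal F$ to the first equation therefore shows that the function $\sigma^{nl}\epsilon'\mathbf 1_0+\epsilon$ vanishes identically. Evaluating it at a nonzero matrix gives $\epsilon=0$.
\end{proof}

\subsection{Values of the volume functions}

For $i,j\in\{0,1\}$, define $e_{ij}:\Sigma\to\C$ by
\[
e_{ij}(u\pi^e)=\begin{cases}\chi(u)^i&\text{if }e\equiv j\pmod2,\\0&\text{otherwise.}\end{cases}
\]
These functions satisfy
\begin{equation}\label{eq.eij}
\tau_ue_{ij}=\chi(u)^ie_{ij},\qquad\kappa_ue_{ij}=\chi(u)^je_{ij},\qquad e_{ij}^\vee=e_{ji}.
\end{equation}
We will not need $e_{11}$. For $(i,j)\ne(1,1)$, write $k=2a+j+\beta$ and $l=2b+i+\alpha$ with $\alpha,\beta\in\{0,1\}$, and put
\begin{equation}\label{eq.v}
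v^{ij}_{k,l}(\sigma)=\begin{cases}0&\text{if }\alpha=\beta=1,\\ \sigma^{2jb+k\alpha}\,G(a,b;\sigma^2)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{p.values}
Let $(i,j)\ne(1,1)$ and $l\ge1$. Suppose that $\bar M\in\Sym_n(\Fq)$ has rank $r\le k$, and that its nondegenerate part has discriminant $d$. Then
\[
f^{e_{ij}}_{k,l}(\bar M)=\chi(d)^{l+i}\,v^{ij}_{k-r,l}(\sigma).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l.fix} and \eqref{eq.eij}, it suffices to show that $\phi_{k,l}:=f^{e_{ij}}_{k,l}(0)$ equals $v^{ij}_{k,l}$. For $k=0$ or $l=0$, this follows from \eqref{eq.boundary}.

Let $k,l\ge1$, and take $\bar M'=0$ in Lemma \ref{l.sum}. For $y\ne0$, the matrix there is equivalent to the sum of a hyperbolic plane and a zero form, whatever $x$ is. These terms therefore cancel. The terms with $y=0$ give
\[
\phi_{k,l}+\phi_{k-1,l}\sum_{x\ne0}\bar\psi(ux)\chi(x)^{\alpha}=\sigma^k\chi(u)^{\beta}\,\phi_{k,l-1}.
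\]
The sum over $x$ is $-1$ for $\alpha=0$ and $\chi(u)\sigma$ for $\alpha=1$. Averaging over $u$, we get
\[
\phi_{k,l}=(1-\alpha)\,\phi_{k-1,l}+(1-\beta)\,\sigma^k\,\phi_{k,l-1}.
\]
It remains to check that \eqref{eq.v} satisfies this recursion. This is immediate unless $\alpha=\beta=0$. In that case $(a,b)\ne(0,0)$, because $(i,j)\ne(1,1)$. After division by $\sigma^{2jb}$, the recursion becomes Pascal's rule
\[
G(a,b;q)=G(a-1,b;q)+q^{2a}G(a,b-1;q).\qedhere
\]
\end{proof}

\begin{remark}
These numbers are, up to elementary factors, special values of the local zeta functions of symmetric matrices computed by Igusa \cite{Ig} and by Ibukiyama and Saito \cite{IS}. The proof above does not use their formulas.
\end{remark}

\section{Double mirror symmetry}

\subsection{Stringy E-functions of degeneracy loci}

We attach a function $g$ on $\Sigma$ to each of the three objects of Section \ref{s.main}.
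\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
object & $g$ & $g(d)$ & $w^g(M)$\\
\hline
$\mathrm{(P)}_{k,l}$ & $e_{00}+e_{01}$ & $1$ & $1$\\
$\mathrm{(C)}_{k,l}$ & $e_{00}+e_{10}$ & $2\cdot\mathbf 1_{d=1}$ & $2\cdot\mathbf 1_{d(M)=1}\,h(M)^l$\\
$\mathrm{(T)}_{k,l}$ & $e_{10}+e_{01}$ & $\gamma(\pi d)$ & $h(M)$\\
\hline
\end{tabular}
\end{center}
The last column follows from \eqref{eq.signs}. By \eqref{eq.eij}, the involution $g\mapsto g^\vee$ exchanges the functions of the first two rows and fixes that of the third.

In each row, a summand $e_{ij}$ with $l+i$ odd has $j\equiv k\pmod 2$. For such a summand, $v^{ij}_{k-r,l}$ vanishes when $r$ is odd. So the character $\chi(d)$ in Proposition \ref{p.values} appears only in even rank. In particular, $f^g_{k,l}$ is invariant under scalars.

\begin{proposition}\label{p.strata}
Let $s$ be transversal on a smooth projective variety $Z$. Let $X$ be one of the three objects, with function $g$. For $R$ large enough, we have
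\begin{equation}\label{eq.countX}
\#_\sigma(X)=\sum_{z\in Z(\Fq)}f^g_{k,l}(s(z)).
\end{equation}
Consequently, with $(i,j)$ running over the two summands of $g$,
\begin{equation}\label{eq.strata}
\Est(X)=\sum_{r=0}^k\sum_{(i,j)}v^{ij}_{k-r,l}(\LL^{1/2})\,\E\big(Z^{(r)},d^{\,l+i}\big).
\end{equation}
Here $d$ defines the discriminant double cover of $Z^{(r)}$ for even $r$. The terms with $r$ and $l+i$ both odd are zero.
\end{proposition}

\begin{proof}
At an $F$-point $x$ of rank $k$, the Clifford class has Hasse invariant $h(s(x))$. The double cover is crepant and is \'etale over such points. Its fibre over $x$ has two $F$-points if $d(s(x))$ is a square, and none otherwise. So in all three cases
\[
\#_\sigma(X)=q^{\dim Z_k}\int_{Z_k(F)}w^g(s(x))\,d\mu_{Z_k},
\]
where $\mu_{Z_k}$ is formed with the boundary $\frac12Z_{n-1}$ when $l=1$.

Let $z\in Z(\Fq)$ have rank $r$. If $r>k$, it contributes zero to both sides of \eqref{eq.countX}. Otherwise write $s=A_0\oplus M'$ as in \eqref{eq.normalform}. The map $M'$ is smooth over $\cO$. So we can complete its entries to coordinates $(t,M')$ that identify the residue disc of $z$ with $(\pi\cO)^e\times\pi\Sym_{n-r}(\cO)$.

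In these coordinates, $Z_k$ is given by $M'\in\cD_{k-r,l}$ and has dimension $e+\delta(k-r,l)$. Its measure is $dt\,\mu_{k-r,l}$. Let $u_1,\dots,u_r$ be the entries of a diagonalization of $A_0(z)$, and put $u=u_1\cdots u_r$. On the whole disc we have $w^g(s)=\chi(u)^lw^{\tau_ug}(M')$. Hence the disc contributes $\chi(u)^lf^{\tau_ug}_{k-r,l}(0)$, which equals $f^g_{k,l}(s(z))$ by Lemma \ref{l.fix}. This proves \eqref{eq.countX}.

Formula \eqref{eq.strata} now follows from Proposition \ref{p.values} and Lemmas \ref{l.count} and \ref{l.transfer}.
\end{proof}

\subsection{Comparison of the two sides}

We return to the dual pair $(X,Y)$ of Section \ref{s.main}. The space $H^0(S,L^*\otimes\Sym^2V^*)$ generates the bundle $L^*(1)$ on $\PP(\Sym^2V)$ and the bundle $\Sym^2V^*(1)$ on $\PP(L)$. By the Bertini--Kleiman theorem, for general $\varphi$ the variety $Z$ is smooth and meets the rank strata transversally, and the section $\varphi$ on $Z'$ is transversal. So Proposition \ref{p.strata} applies to both $X$ and $Y$.

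\begin{proof}[Proof of Theorem \ref{t.main}]
Claim (1) follows from \eqref{eq.strata}. Indeed, the $v^{ij}$ are polynomials in $\sigma$, and \eqref{eq.v} shows that only even powers of $\sigma$ occur for the objects (P) and (C).

For Claim (2), let $g$ be the function attached to $X$. In both types, the function attached to $Y$ is $g^\vee$. Put $f=f^g_{k,l}$ and $f'=f^{g^\vee}_{l,k}$. Substituting in Proposition \ref{p.values} and using $G(a,b;q)=G(b,a;q)$, we find
\[
f(0)=f'(0)=\begin{cases}
G(a,b;q)+q^bG(a-1,b;q)&\text{if }(k,l)=(2a,2b),\\
(1+q^b)\,G(a,b;q)&\text{if }(k,l)=(2a+1,2b),\\
(1+\sigma^n)\,G(a,b;q)&\text{if }(k,l)=(2a+1,2b+1).
\end{cases}
\]
Call this number $P$. It is the value of $P_{k,l}$ at $\LL^{1/2}=\sigma$.

Fix $p\in S(\Fq)$. By orthogonality of characters and Theorem \ref{t.local},
\[
\sum_{M\perp\varphi(L_p)}f(M)=q^{-c}\sum_{y\in L_p}\mathcal Ff(\varphi(y))=\sigma^{2\lambda}\sum_{y\in L_p}f'(\varphi(y)).
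\]
We separate the zero vector on each side and use that $f$ and $f'$ are invariant under scalars. Summing over $p$ and applying \eqref{eq.countX}, we obtain
\[
P\cdot\#S(\Fq)+(q-1)\,\#_\sigma(X)=\sigma^{2\lambda}\big(P\cdot\#S(\Fq)+(q-1)\,\#_\sigma(Y)\big).
\]
This holds for every $R\to\Fq$ and for both signs of $\sigma$. Lemmas \ref{l.count} and \ref{l.transfer} give Claim (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.CY}]
The form $\omega_{k,l}$ is homogeneous of degree $nk$. So the projectivization of $\cD_{k,l}$ has canonical bundle $\cO(-nk/2)$. In the same way, the double cover of the projectivization of $\cD_{l,k}$ has canonical bundle $\cO(-nl/2)$. The two sections have codimensions $nk/2$ and $n(n+1)/2-nk/2=nl/2$. By adjunction their canonical bundles are trivial, and both have dimension $kl/2-1$. Their singularities were described in Section \ref{s.forms}. The remaining assertions are Theorem \ref{t.main} with $\lambda=0$.
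\end{proof}

\begin{example}
Take $k=1$ and $l=n=2c$ in Corollary \ref{c.CY}. Then $X$ is a smooth intersection of $c$ quadrics in $\PP^{2c-1}$. For every $c$, its Hodge numbers are the twisted stringy Hodge numbers of the double cover of $\PP^{c-1}$ branched along the discriminant.
\end{example}

\begin{example}
For a small case of type II, take $S$ to be a point and $(k,l,c)=(1,3,2)$. Then $X$ is the base locus of a pencil of conics, and $Y$ is $\PP^1$ with three boundary points of weight $\frac12$. With $t=\LL^{1/2}$, we have $\Est(Y)=1+3t+t^2$ and $\lambda=-\frac12$. The right-hand side of Theorem \ref{t.main}(2) is
\[
t^{-1}(1+3t+t^2)+(1+t^3)\frac{t^{-1}-1}{t^2-1}=4,
\]
which is the number of base points.
\end{example}

\subsection{Stringy Hodge numbers and intersection cohomology}

We use the following formula from the ``Theorem on de Rham cohomology'' of L\H{o}rincz and Raicu \cite{LR}. For the variety of symmetric $N\times N$ matrices of rank at most $m$, the stalk of intersection cohomology at the origin has Poincar\'e polynomial
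\begin{equation}\label{eq.LR}
\binom{\lfloor N/2\rfloor+\varepsilon}{\lfloor m/2\rfloor}_{t^4}.
\end{equation}
This is a Gaussian binomial coefficient, with $\varepsilon=1$ if $m$ is even and $N$ is odd, and $\varepsilon=0$ otherwise.

\begin{proof}[Proof of Theorem \ref{t.IH}]
By transversality, the relative version of \eqref{eq.res} is a resolution of $Z_k$. Over each stratum $Z^{(r)}$ it is a Grassmann bundle. By the decomposition theorem for Hodge modules \cite{Sa}, the intersection complex of $Z_k$ is a summand of the direct image of the constant sheaf. Normalize it to begin in degree zero. Its cohomology sheaves along each stratum are then constant, vanish in odd degrees, and have Hodge type $(e,e)$ in degree $2e$. The same holds for $Z_{k-1}$.

Put $l=2b$. By \eqref{eq.normalform}, the stalks along $Z^{(r)}$ are given by \eqref{eq.LR} with $N=k-r+2b-1$. Here $m=k-r$ for $Z_k$, and $m=k-r-1$ for $Z_{k-1}$. In both cases $\lfloor N/2\rfloor+\varepsilon=\lfloor m/2\rfloor+b$. Therefore
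\[
\IE(Z_k)=\sum_rG\big(\lfloor\tfrac{k-r}2\rfloor,b;\LL\big)\,\E(Z^{(r)}),\qquad
\IE(Z_{k-1})=\sum_rG\big(\lfloor\tfrac{k-r-1}2\rfloor,b;\LL\big)\,\E(Z^{(r)}).
\]
By \eqref{eq.v}, the summand $e_{00}$ contributes $\IE(Z_k)$ to \eqref{eq.strata}, and the summand $e_{01}$ contributes $\LL^b\,\IE(Z_{k-1})$. This proves the formula. Nonnegativity follows because the intersection cohomology of a projective variety is pure.
\end{proof}

\end{document}
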